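\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}

\title[Complete intersection hyperk\"ahler manifolds]{Complete intersection hyperk\"ahler manifolds\\ with respect to globally generated\\ vector bundles}
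\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We bound the dimension of hyperk\"ahler manifolds that are zero loci of globally generated vector bundles on rationally connected manifolds. For locally complete families of any deformation type, known or unknown, the dimension is at most $534$. For $K3^{[n]}$-type, anticanonical determinant and Picard number at most $12$, we obtain the sharp bound $6$. The main tool is a slope inequality for variations of Hodge structure of K3 type whose constants do not depend on the lattice.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{hyperk\"ahler manifold} we mean a simply connected projective manifold of dimension $2n\ge4$ whose space of holomorphic $2$-forms is spanned by a symplectic form. Very few of their moduli spaces have an explicitly described general member. In the two simplest cases, due to Beauville--Donagi \cite{BD} and Debarre--Voisin \cite{DV}, this member is a $4$-fold cut out in a Grassmannian by a section of a vector bundle. It is natural to ask how far this method can go.

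Let $\cF$ be a globally generated vector bundle on a projective manifold $X$, and write $Z_\cF$ for the zero locus of a general section. Suppose that $Z_\cF$ is hyperk\"ahler. Let $\rho$ be the rank of the image of $\Pic X$ in $H^2(Z_\cF,\Z)$, and put
\[
m=b_2(Z_\cF)-2-\rho .
\]
The Kodaira--Spencer map $H^0(\cF)\to H^1(T_{Z_\cF})$ has rank at most $m$. We call the family \emph{locally complete} if the rank is $m$. For $\rho=1$, this says that the zero loci dominate a moduli space of polarized hyperk\"ahler manifolds.

Extending the work of K\"uchle \cite{Kuc}, Inoue, Ito and Miura \cite{IIM} proved that completely reducible homogeneous bundles on Grassmannians give finitely many families with trivial canonical bundle in each dimension. Such families exist in all dimensions. We show that the hyperk\"ahler ones behave differently, even when $X$ and $\cF$ are not homogeneous.

\begin{thm}\label{main}
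Let $\cF$ be a globally generated vector bundle on a rationally connected projective manifold $X$. Assume that $Z_\cF$ is a hyperk\"ahler manifold of dimension $2n$.
\begin{enumerate}
\item[(i)] If the family is locally complete, then $n+m\le267$.
\item[(ii)] Assume that the family is locally complete and $\det\cF\simeq\omega_X^{-1}$. If $Z_\cF$ is of $K3^{[n]}$-type and $\rho\le12$, then $n\le3$. If $Z_\cF$ is of generalized Kummer type and $\rho=1$, then $n\le8$.
\item[(iii)] Whether or not the family is locally complete, $n$ is bounded in terms of $b_2(Z_\cF)$. In particular, $n$ is bounded for the known deformation types.
\end{enumerate}
\end{thm}

Table \ref{tb} lists three locally complete families of $K3^{[n]}$-type with $X$ Fano and $\det\cF\simeq\omega_X^{-1}$. Here $\cS$ is the tautological subbundle. The last row shows that the bound $n\le3$ is sharp.

\begin{table}[h]
\centering
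\begin{tabular}{llccl}
\toprule
$X$ & $\cF$ & $n$ & $\rho$ & Reference\\
\midrule
$G(2,6)$ & $\Sym^3\cS^*$ & $2$ & $1$ & \cite{BD}\\
$G(6,10)$ & $\wedge^3\cS^*$ & $2$ & $1$ & \cite{DV}\\
$\Hilb^3(\PP^3)$ & $\cO(4)^{[3]}$ & $3$ & $2$ & Example \ref{ex}\\
\bottomrule
\end{tabular}
\medskip
\caption{Complete intersections of $K3^{[n]}$-type}\label{tb}
\end{table}

Parts (i) and (iii) use only that the total space of the family is rationally connected (Theorem \ref{general}). They therefore apply to any construction with a unirational universal family. For polarized manifolds of $K3^{[n]}$-type, only finitely many moduli spaces admit such a construction, counting all dimensions and degrees together (Corollary \ref{finite}). We do not claim that $267$ is optimal. For $\rho=1$ we also leave open the types $K3^{[3]}$, OG6 and OG10, and the Kummer types with $n\le8$.

In \cite{Ben}, Benedetti showed that the first two rows of Table \ref{tb} are the only hyperk\"ahler $4$-folds obtained from completely reducible homogeneous bundles on Grassmannians. His proof lists the bundles, which is not possible in our setting.

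The Kodaira dimensions of orthogonal modular varieties, and of universal families over them, have been studied with modular forms in \cite{GHS,GH,Ma1,Ma2}. Ma \cite{Ma1} proved that these modular varieties are of general type in dimension at least $108$. Together with (iii), this already gives an absolute bound in (i), though an enormous one. Our constants come from Proposition \ref{slope}, which bounds the numbers of reflection points and cusps on a curve by the degree of the Hodge bundle. It is obtained by applying Poisson summation to Kudla's Green function \cite{Kud} and the Kudla--Millson form \cite{KuM}. The constant for cusps is small enough to force a singular member with a reflection as monodromy. Since a pencil of zero loci has smooth total space, the singularities of this member are very restricted, and this gives (ii).

In Section \ref{sec:slope}, we prove the slope inequality. In Section \ref{sec:bound}, we deduce (i) and (iii). In Section \ref{sec:known}, we describe the singular member and prove (ii). All varieties are complex, and $q$ denotes the Beauville--Bogomolov form.

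\section{A slope inequality for variations of K3 type}\label{sec:slope}

Let $T$ be a lattice of signature $(2,m)$, and let
\[
\cD=\{[\omega]\in\PP(T_\C)\mid(\omega,\omega)=0,\ (\omega,\bar\omega)>0\}.
\]
A \emph{variation of K3 type} on a complex manifold $U$ consists of a homomorphism $\pi_1(U)\to O(T)$ and an equivariant holomorphic map from the universal cover to $\cD$. For a local lift $\omega$ of this period map, put $h=(\omega,\bar\omega)$. The Hodge bundle has the semipositive Chern form $\theta=-dd^c\log h$, where $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

We recall the behaviour along a smooth boundary divisor $\{z=0\}$, in coordinates $(z,w)$, from \cite{Sch}. The monodromy is $\gamma=\gamma_s\exp N$, where $\gamma_s$ has finite order $k$ and commutes with the nilpotent operator $N$. We can take
\begin{equation}\label{orbit}
\omega=\exp\Bigl(\frac{\log z}{2\pi i}N\Bigr)\psi(z^{1/k},w),\qquad
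\psi(e^{2\pi i/k}u,w)=e^{2\pi i\alpha}\gamma_s\psi(u,w),
\end{equation}
with $\psi$ holomorphic and nowhere zero and $0\le\alpha<1$. Then $z^{-\alpha}\omega$ is a single-valued section of the Hodge bundle. The function $h$ is bounded below by a positive constant and is $O(\log^2|z|)$. Hence $\theta$ is integrable on a transversal disc, and $dd^c\log h$ has no mass at $z=0$.

We single out three types of boundary behaviour. A reflection means an isometry $r$ of order two with $\rank(r-1)=1$.
\begin{itemize}
\item[(R)] $\alpha=0$, $N=0$, and $\gamma$ is a reflection.
\item[(U1)] $\alpha=0$, $N\ne0$, and $\gamma_s=1$.
\item[(U2)] $\alpha=0$, $N\ne0$, and $\gamma_s$ is a reflection.
\end{itemize}
Let $L\subset T_\R$ be the real multiple of $T$ of covolume one, and let $L^*$ be its dual. In type (R), $\gamma$ is the reflection in a primitive vector $v\in L$. This vector is orthogonal to the limit period, so $a:=-(v,v)$ is positive. Define
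\[
\mu=\frac{e^{-\pi a}+e^{-4\pi/a}}2,\qquad \mu=\frac1{4\pi},\qquad \mu=\frac1{8\pi}
\]
in types (R), (U1), (U2) respectively, and $\mu=0$ in all other cases. In type (R),
\begin{equation}\label{mumin}
\mu\ge e^{-2\pi}.
\end{equation}
This is clear if $\pi a<1$ or $4\pi/a<1$. Otherwise it holds because $e^{-x}$ is a convex function of $\log x$ for $x\ge1$.

\begin{prop}\label{slope}
There is a subset $\cD_0\subset\cD$, with complement of measure zero, having the following property. Consider a variation of K3 type on a smooth projective curve $C$ minus finitely many points $p$. If its period map meets $\cD_0$, then
\[
\sum_p\mu_p\le\ell:=\int_C\theta .
\]
\end{prop}

For $v\in T_\R$ and $[\omega]\in\cD$, set
\[
R_v=\frac{2|(v,\omega)|^2}{h},\qquad |v|^2=2R_v-(v,v),\qquad
\xi_v=e^{\pi(v,v)}E_1(2\pi R_v),
\]
where $E_1(x)=\int_1^\infty e^{-xs}\,ds/s$. The form $|v|^2$ is positive definite, and $\xi_v$ is Kudla's Green function. The function
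\[
\Xi=\sum_{v\in L\setminus0}\xi_v+\sum_{v\in L^*\setminus0}\xi_v\colon\ \cD\to[0,\infty]
\]
is $O(T)$-invariant. We have $\xi_v\le e^{-\pi|v|^2}\log(1+1/(2\pi R_v))$. The integral of this logarithm over a compact subset of $\cD$ is bounded uniformly for $v$ outside a neighbourhood of $0$. So $\Xi$ is locally integrable, and we put $\cD_0=\{\Xi<\infty\}$.

\begin{lem}\label{poisson}
Under the assumption of Proposition \ref{slope}, $-\Xi-2\log h$ is locally subharmonic on the punctured curve.
\end{lem}

\begin{proof}
Let $t$ be a local coordinate. As a function of $\log x$, $E_1(x)$ has first derivative $-e^{-x}$ and second derivative $xe^{-x}$. Also $dd^c\log R_v=\theta+\delta_v$, where $\delta_v$ is the divisor of $(v,\omega)$. Hence
\[
dd^c\xi_v+e^{\pi(v,v)}\delta_v=\varphi(v)
\]
for a smooth form $\varphi(v)$. At a given point we may rescale $\omega$ so that $h=2$ and $(\omega',\bar\omega)=0$. Then $\omega'=b_1+ib_2$ with $b_1,b_2$ real and orthogonal to $\omega$, and
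\[
\varphi(v)=\sum_{j=1}^2\bigl(4\pi(v,b_j)^2-|b_j|^2\bigr)e^{-\pi|v|^2}\ \frac{i}{4\pi}\,dt\wedge d\bar t .
\]
At $v=0$ this expression equals $-\theta$. The Hermite function $(4\pi x^2-1)e^{-\pi x^2}$ is the negative of its Fourier transform, so the same holds for $\varphi$. Poisson summation gives $\sum_L\varphi+\sum_{L^*}\varphi=0$, that is,
\[
\sum_{v\in L\setminus0}\varphi(v)+\sum_{v\in L^*\setminus0}\varphi(v)=2\theta .
\]
These series converge absolutely and locally uniformly. The partial sums of $-\Xi$ decrease, and their $dd^c$ are bounded below by minus the corresponding sums of the $\varphi(v)$. As $\Xi$ is finite somewhere, they converge in $L^1_{\rm loc}$, and $dd^c(-\Xi)\ge-2\theta$.
\end{proof}

\begin{lem}\label{growth}
At each puncture, $\Xi\ge(2\mu+o(1))\log|z|^{-2}$ as $z\to0$.
\end{lem}

\begin{proof}
\emph{The case of type} (R). Put $v'=2v/(v,v)$. Since $\gamma x=x-(x,v')v$ and $v$ is primitive in $L$, we have $v'\in L^*$, and $(v',v')=-4/a$. By \eqref{orbit}, $(v,\psi)$ is an odd function of $z^{1/2}$, so $R_v$ and $R_{v'}$ are $O(|z|)$. As $E_1(x)=-\log x+O(1)$ near $0$, the terms $\pm v$ and $\pm v'$ give the claim.

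\emph{The case of type} (U1). Put $y=\frac1{4\pi}\log|z|^{-2}$, so that $h=(\exp(2iyN)\psi,\bar\psi)$. Let $N^j$ be the last nonzero power of $N$ and let $J\subset T_\R$ be its image. This is a rational isotropic subspace, and $(v,\omega)=(v,\psi)$ for $v\in J$. The polarization of the limit mixed Hodge structure \cite{Sch} leaves two possibilities.
\begin{itemize}
\item $j=1$ and $N=(\cdot,e_2)e_1-(\cdot,e_1)e_2$ for a real basis $e_1,e_2$ of $J$. Then $h\sim4Ay$, where $A>0$ is the area of the parallelogram in $\C$ spanned by $(e_1,\psi(0))$ and $(e_2,\psi(0))$.
\item $j=2$ and $N^2=-(\cdot,e_1)e_1$ for a real basis $e_1$ of $J$. Then $h\sim2|(e_1,\psi(0))|^2y^2$, with $(e_1,\psi(0))\neq0$.
\end{itemize}
Let $c$ and $c'$ be the covolumes of $L\cap J$ and $L^*\cap J$ with respect to this basis. The map $T_\R\to J^*$ sends $L$ onto the dual of $L^*\cap J$. Thus $N^j(L)$ has covolume $1/c'$. Since $N^j=(\gamma-1)^j$ preserves $L$, we get $cc'\le1$.

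We compare $\sum_{v\in L\cap J\setminus0}E_1(2\pi R_v)$ with an integral. Up to a factor $1+o(1)$, it is at least
\[
\frac1{cA}\int_\C E_1\Bigl(\frac{\pi|\zeta|^2}{Ay}\Bigr)\,d^2\zeta=\frac yc
\quad\text{or}\quad
\frac1c\int_\R E_1\Bigl(\frac{2\pi x^2}{y^2}\Bigr)\,dx=\frac{\sqrt2\,y}{c}
\]
in the two cases. The same applies to $L^*$, and $1/c+1/c'\ge2$. Therefore $\Xi\ge(2+o(1))y$, as required.

\emph{The case of type} (U2). Apply the previous case after the base change $z=u^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slope}]
Near a puncture $p$, the function $-\Xi-2\log h$ is bounded above. By Lemmas \ref{poisson} and \ref{growth}, it extends to a subharmonic function with mass at least $2\mu_p$ at $p$. Thus $2\theta-dd^c\Xi\ge\sum2\mu_p\delta_p$ as currents on $C$. Integrate over $C$.
\end{proof}

\begin{rmk}
There are thus at most $e^{2\pi}\ell\approx535.5\,\ell$ points of type (R), and at most $4\pi\ell$ points of type (U1). Neither constant can be lowered much. Borcherds' form of weight $252$ for the even unimodular lattice of signature $(2,10)$ \cite{Bor} gives curves with $504\ell$ points of type (R). The product of a semistable elliptic surface with a fixed elliptic curve gives $12\ell$ points of type (U1).
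\end{rmk}

\section{Boundedness of the dimension}\label{sec:bound}

Let $f\colon I\to S$ be a surjective morphism of projective varieties, with $I$ smooth, whose general fibre $Z$ is hyperk\"ahler of dimension $2n$. Let $T\subset H^2(Z,\Z)$ be the $q$-orthogonal complement of the image of $\Pic I$. It has signature $(2,m)$ for some $m$ and carries a variation of K3 type. Let $m'\le m$ be the generic rank of the Kodaira--Spencer map. By local Torelli, this is also the rank of the period map. Let $N_m$ be the least common multiple of the orders of the roots of unity of degree at most $m+2$ over $\Q$.

\begin{thm}\label{general}
Assume that $I$ is rationally connected, or that $I$ is uniruled and $m'=\dim S$. Then $n<(m+1)N_m$. If moreover $m'=m$, then $n+m\le267$.
\end{thm}

Let $S^\circ\subset S$ be a smooth dense open set over which $f$ is smooth and the Kodaira--Spencer map has rank $m'$, and put $U=f^{-1}(S^\circ)$. Since $H^0(T_Z)=0$, the kernel of this map lifts uniquely to a subbundle $\cH\subset T_U$ transversal to the fibres. Put $\cP=T_{U/S}\oplus\cH$. We pull the variation back to $U$. For a local lift $\omega$ of the period map, let $\sigma$ be the $2$-form on $\cP$ that has kernel $\cH$ and class $\omega$ on the fibres.

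Let $\cA\subset\Omega_I^{2n+m'}$ be the saturated line bundle extending $\det\cH^\perp$. Suppose that $\tau=\tau(\omega)$ is a nonzero section of $\det\cP^\perp\subset\Omega_U^{m'}$, homogeneous in $\omega$ and monodromy invariant up to sign. Then
\[
\eta=\sigma^n\wedge\tau
\]
is a nonzero section of $\cA$, homogeneous in $\omega$ of some degree $d$. For a prime divisor $D\subset I\setminus U$, choose $\omega$ as in \eqref{orbit} at a general point of $D$. Let $e_D\in\Q$ be the order of $\eta$ along $D$.

We call a morphism from a smooth projective curve $C$ to $I$ \emph{admissible} if it meets $U$, meets $I\setminus U$ only transversally at general points of the divisors $D$, and $\eta$ does not vanish identically on it. The rule $\|\eta\|^2=h^d$ defines a singular metric on $\cA|_C$. Its curvature gives
\begin{equation}\label{degree}
\cA\cdot C\ge d\,\ell+\sum_De_D\,(D\cdot C).
\end{equation}

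Under the assumption of Theorem \ref{general}, a dense open subset of $I$ is covered by admissible rational curves with
\begin{equation}\label{negative}
\cA\cdot C<0 .
\end{equation}
In the first case, take general very free curves. In the second case $\cA=\omega_I$, and we take general free curves.

\begin{lem}\label{order}
Consider a general point of $D=\{z=0\}$.
\begin{enumerate}
\item[(a)] If $\tau\in z^s\,\Omega^{m'}_I(\log D)$, then $e_D\ge s+n\alpha-1$.
\item[(b)] If $\alpha=0$ and $\tau$ is holomorphic, then $e_D\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Near this point, extend $\cP$ to subbundles $\cP_0\subset T_I$ and $\cP_{\log}\subset T_I(-\log D)$. It suffices to show that $z^{-\alpha}\sigma$ is holomorphic on $\wedge^2\cP_{\log}$, and that $\sigma$ is holomorphic on $\wedge^2\cP_0$ if $\alpha=0$.

Polarized hyperk\"ahler manifolds form a Deligne--Mumford stack. So after shrinking $S^\circ$ and making a finite \'etale base change, our family is the pull-back, by a smooth morphism, of a family $\cZ^\circ\to M$ with injective Kodaira--Spencer map. Then $\cP$ becomes the preimage of $T_{\cZ^\circ/M}$, and $\sigma$ the pull-back of the relative symplectic form. Choose smooth projective models with morphisms $I\leftarrow I'\to\cZ$, and a prime divisor $D'\subset I'$ dominating $D$. The restriction of a divisorial valuation to a subfield is trivial or divisorial. We may therefore assume that the image of $D'$ is $\cZ$ or a divisor. The foliation of $\cZ$ by the fibres is then regular at the image of a general point of $D'$.

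Fix a K\"ahler form $\kappa$ on $\cZ$. In a foliated chart at that image point, the mean value inequality bounds the squared pointwise norm of $\sigma$ by a constant times the fibre integral $\int\sigma\wedge\bar\sigma\wedge\kappa^{2n-2}$. This integral is a constant multiple of $h$. Indeed, the pairing defined by $\kappa^{2n-2}$ differs from $q$ by a flat endomorphism preserving the Hodge decomposition, and its eigenvalue on $H^{2,0}$ is constant.

Near a general point of $D'$, the map $I'\to I$ has the form $z=u^k$. Logarithmic vector fields lift to holomorphic ones, and holomorphic bivectors lift with norm $O(|z|^{1/k-1})$. Thus $\sigma$ is $O(|\log|z||)$ on $\wedge^2\cP_{\log}$, and $O(|z|^{1/k-1}|\log|z||)$ on $\wedge^2\cP_0$. Since $z^{-\alpha}\sigma$ is single-valued and $\alpha<1$, both claims follow from Riemann's extension theorem.
\end{proof}

\subsection{The case of $m'=m$}
Derivatives of $\omega$ lie in $\omega^\perp$, and $\det(\omega^\perp/\omega)=\det T_\C\simeq\C$. We take
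\[
\tau(\partial_1,\dots,\partial_m)=\partial_1\omega\wedge\dots\wedge\partial_m\omega\in\det(\omega^\perp/\omega),
\]
so that $d=n+m$. The next computation is a variant of the Reid--Tai estimates used in \cite{Ma1}.

\begin{lem}\label{age}
Assume $n+m\ge6$. Then $e_D\ge-\frac12$ in types {\rm(R)} and {\rm(U2)}, $e_D\ge-1$ in type {\rm(U1)}, and $e_D\ge0$ in all other cases. If $D$ has type {\rm(R)} with root $v$ and $e_D<0$, then the limit periods along $D$ fill an open subset of $\cD\cap v^\perp$.
\end{lem}

\begin{proof}
Let $e^{2\pi i\beta_1},\dots,e^{2\pi i\beta_m}$ be the eigenvalues of $\gamma_s$ on $\psi(0)^\perp/\psi(0)$. They are permuted by inversion. The other two eigenvalues on $T_\C$ are $e^{\pm2\pi i\alpha}$. Choose an equivariant frame of $\psi^\perp/\psi$, and transport it to $\omega^\perp/\omega$ by the exponential in \eqref{orbit}. For a logarithmic vector field $\partial$, the $j$-th coordinate of $\partial\omega$ is holomorphic in $z^{1/k}$ and has monodromy $e^{2\pi i(\beta_j+\alpha)}$. Hence Lemma \ref{order}(a) applies with
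\[
s=\sum_{j=1}^m\{\beta_j+\alpha\},
\]
where the braces denote the fractional part.

We first show that $s+n\alpha\ge1$ if $\alpha>0$. This is clear for $\alpha\ge\frac12$, since $n\ge2$. For $\alpha<\frac12$, a pair $\pm\beta$ contributes at least $2\alpha$ to $s$, and an eigenvalue $\pm1$ contributes at least $\alpha$. So $s+n\alpha\ge(m+n)\alpha$, which settles $\frac16\le\alpha<\frac12$. If $\alpha<\frac16$, its denominator $r$ is at least $7$. One of $(r-1)/2$, $r/2-1$, $r/2-2$ is then an integer $b$ prime to $r$ with $r/6<b<r/2$. Since $\gamma_s$ is rational, $\pm b/r$ occur among the $\beta_j$. This pair contributes $1+2\alpha$.

If $\alpha=0$, then $s=\frac12\rank(\gamma_s-1)$. This gives the stated bounds unless $\gamma=1$. For $\gamma=1$ we use Lemma \ref{order}(b).

Finally, suppose that $D$ has type (R) and that the limit periods vary in at most $m-2$ dimensions. In the matrix of derivatives, the row of $v$ is divisible by $z^{1/2}$, and the other $m-1$ rows are dependent at $z=0$. So $\tau\in z^{3/2}\Omega_I^m(\log D)$, and $e_D>0$.
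\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{general}]
The period map is a submersion on $U$. So there is a curve as in \eqref{negative} whose period map meets $\cD_0$. We may assume $n+m\ge6$. By Lemma \ref{age} and \eqref{mumin}, we have $-e_D\le\frac12e^{2\pi}\mu$ for every $D$. Proposition \ref{slope} and \eqref{degree} give
\[
0>\cA\cdot C\ge\bigl(n+m-\tfrac12e^{2\pi}\bigr)\ell .
\]
Since $\ell\ge0$ and $\frac12e^{2\pi}=267.7\ldots$, the assertion follows.
\end{proof}

The same argument proves the following, for any admissible $C$ whose period map meets $\cD_0$. If $n+m\ge6$, and each divisor of type (R) meeting $C$ satisfies $e_D\ge0$ or $\mu\ge\frac1{8\pi}$, then
\begin{equation}\label{cusps}
\cA\cdot C\ge(n+m-4\pi)\ell .
\end{equation}

\subsection{The case of arbitrary $m'$}

\begin{proof}[Proof of the first assertion of Theorem \ref{general}]
For a neat normal subgroup of finite index in $O(T)$, the Hodge bundle extends to an ample line bundle on the Baily--Borel compactification \cite{BB}. The stabilizer of a point in the quotient group acts on the fibre by roots of unity that are eigenvalues of elements of $O(T)$. So the $N_m$-th power descends to the compactification of $O(T)\backslash\cD$. Let $\overline M$ be a resolution of the closure of the period image, which is algebraic by \cite{Borel}. Let $\Lambda$ be the pull-back of this power to $\overline M$. It is nef and big.

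The polynomial $\chi(\omega_{\overline M}\otimes\Lambda^j)$ in $j$ has degree $m'$. By Kawamata--Viehweg vanishing, $\omega_{\overline M}\otimes\Lambda^j$ has a nonzero section for some $1\le j\le m'+1$. Write its pull-back to $I$ as $\tau\otimes\omega^{jN_m}$, so that $d=n-jN_m$. The Hodge norms of local generators of $\Lambda$ have logarithmic growth. Hence, for $\omega$ as in \eqref{orbit}, $\omega^{N_m}$ generates the pull-back of $\Lambda$ along $D$, and $\tau$ is holomorphic there.

Suppose $n\ge(m+1)N_m$. Then $d\ge0$. Each $\alpha$ is zero or at least $1/N_m$, so all $e_D\ge0$ by Lemma \ref{order}. Now \eqref{degree} contradicts \eqref{negative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(i)} and {\rm(iii)}]
Put
\begin{equation}\label{incidence}
I=\{(x,[s])\in X\times\PP(H^0(\cF))\mid s(x)=0\},\qquad S=\PP(H^0(\cF)).
\end{equation}
Then $I$ is a projective bundle over $X$, so it is rationally connected. The groups $\Pic I$ and $\Pic X$ have the same image in $H^2(Z_\cF,\Z)$. Apply Theorem \ref{general}.
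\end{proof}

We record a fact about the known types. Let a monodromy operator act on $H^2(Z,\Z)$ as the reflection $r$ in a primitive class $e$ with $q(e)=-2k<0$. On the discriminant group, the image of $r-1$ is generated by $e/k$ and has order $k$. For $K3^{[n]}$-type this group is $\Z/(2n-2)$, and $r$ acts by $\pm1$ \cite[\S9]{Mar2}. For Kummer type it is $\Z/(2n+2)$, and $r$ acts by $\det r=-1$ \cite{Mon}. Therefore
\begin{equation}\label{roots}
k\in\{1,n-1\}\ \text{ for $K3^{[n]}$-type},\qquad k=n+1\ \text{ for Kummer type}.
\end{equation}

\begin{cor}\label{finite}
Among all components of the moduli spaces of primitively polarized manifolds of $K3^{[n]}$-type, for all $n\ge2$ and all degrees, only finitely many are dominated by a family with rationally connected total space.
\end{cor}

\begin{proof}
Here $m'=m=20$, so $n\le247$. If $H$ is the polarization, then $|\det T|\ge q(H)/(2n-2)$. By \eqref{roots}, every divisor of type (R) has $a\le(2n-2)|\det T|^{-1/22}$. For large $q(H)$ this gives $\mu\ge\frac1{8\pi}$, and \eqref{cusps} contradicts \eqref{negative}. So $n$ and $q(H)$ are bounded, and for fixed values there are finitely many components.
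\end{proof}

\section{Complete intersections of known deformation types}\label{sec:known}

In this section we use that pencils of zero loci have smooth total space. The first result holds for every deformation type.

\begin{prop}\label{nodal}
Let $\cF$ be globally generated on a projective manifold $X$, with $\det\cF\simeq\omega_X^{-1}$. Assume that the $Z_\cF$ form a locally complete family of hyperk\"ahler manifolds with $m\ge2$ and $n+m\ge13$. Then some zero locus $Y_0$ has the following properties.
\begin{enumerate}
\item[(a)] Its singular locus $\Sigma$ is a connected symplectic manifold of dimension $2n-2$, along which $Y_0$ has transversal $A_1$-singularities.
\item[(b)] The blow-up $Z_0$ of $Y_0$ along $\Sigma$ is a hyperk\"ahler deformation of $Z_\cF$.
\item[(c)] Some monodromy operator $\gamma$ acts on $H^2(Z_0)$ as the reflection in the exceptional divisor $E$, and its $(-1)$-eigenspace on $H^i(Z_0,\Q)$ is isomorphic to $H^{i-2}(\Sigma,\Q)$ for all $i$.
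\end{enumerate}
\end{prop}

Let $f\colon I\to S$ be as in \eqref{incidence}. By adjunction, $\omega_I^{-1}=f^*\cO(h^0(\cF)-\rank\cF)$.

\begin{lem}\label{crossing}
A general line in $S$ contains a point of type {\rm(R)}.
\end{lem}

\begin{proof}
Let $C$ be the intersection of the preimage of a general line with $2n$ general very ample divisors. It is admissible, it has $\ell>0$, and we may assume that its period map meets $\cD_0$. By Ou's theorem \cite{Ou}, a torsion-free quotient of the tangent bundle of a manifold with nef anticanonical bundle has nonnegative degree against any product of ample classes, hence of nef classes. Applied to the quotient of $T_I$ by $\cH$, this gives $\cA\cdot C\le0$.

Since $13>4\pi$, \eqref{cusps} fails. So $C$ meets a divisor $D$ of type (R) with $e_D<0$. The image $f(D)$ meets the line, so it is a divisor. The reflection $\gamma$ is a power of the local monodromy $\gamma_0$ around $f(D)$. Thus $\gamma_0$ has finite order and fixes the limit periods along $D$. By Lemma \ref{age} and $m\ge2$, a connected family of these spans $v^\perp$. Hence $\gamma_0$ is a scalar on $v^\perp$, and $\gamma_0\in\{\pm1,\pm\gamma\}$. Of these, only $\gamma$ has $\gamma$ as a power.
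\end{proof}

\begin{proof}[Proof of Proposition \ref{nodal}]
Let $t\colon Y\to\Delta$ be the family over a small disc in the line, centred at the point given by Lemma \ref{crossing}. By Bertini's theorem $Y$ is smooth, and it carries a nowhere vanishing top form $\Omega$. The monodromy $\gamma$ fixes the classes from $X$, so it is a reflection on all of $H^2$. In particular $Y_0$ is singular. By \eqref{orbit}, there is a single-valued family $\sigma_t$ $(t\ne0)$ of symplectic forms whose periods have a nonzero finite limit.

\emph{The fibre $Y_0$ has canonical singularities.}
Let $c\in(0,1]$ be the log canonical threshold of $(Y,Y_0)$. On a log resolution, let $k$ be the largest number of divisors computing $c$ that have a common point. A calculation in local coordinates (cf.\ \cite{BJ}) gives
\[
\int_{Y_t}|\Omega/dt|^2\asymp|t|^{2(c-1)}\,|\log|t||^{k-1}.
\]
On the other hand, $\Omega/dt=g(t)\sigma_t^n$ with $g$ holomorphic on $\Delta\setminus0$, and the integral is comparable to $|g|^2$. Hence $c=k=1$ and $g$ is a unit. So the pair is log canonical, and its log canonical places on the resolution are disjoint. By the connectedness theorem \cite[5.48]{KM}, none of them is exceptional. Thus $(Y,Y_0)$ is plt. The connected Gorenstein fibre $Y_0$ is therefore irreducible and canonical \cite[5.50, 5.51]{KM}. In particular it is not uniruled.

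\emph{There is a simultaneous resolution after the base change $t=u^2$.}
By \cite{KLSV}, a projective degeneration of hyperk\"ahler manifolds with finite monodromy on $H^2$ becomes, after a finite base change, bimeromorphic to a smooth family of projective hyperk\"ahler manifolds. As $Y_0$ is not uniruled, it is birational to the new central fibre. A $\Q$-factorial terminalization $\pi\colon Z_0\to Y_0$ is then smooth and hyperk\"ahler (\cite{Nam2}, \cite[\S6]{GLR}). By \cite{Nam1}, $\pi$ extends to the universal deformations over a finite surjection $\operatorname{Def}(Z_0)\to\operatorname{Def}(Y_0)$. So the classifying map of $Y$ lifts to $\operatorname{Def}(Z_0)$ after a finite base change. By local Torelli the lift is determined by the period map, and $\gamma^2=1$ on $H^2$. Hence the lift descends to the double cover $t=u^2$. This gives a simultaneous resolution with central fibre $Z_0$.

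Through every point of $Z_0$ passes a section of this smooth family. So through every $x\in Y_0$ passes an arc in $Y$ on which $t=u^2$. It follows that
\begin{equation}\label{mult}
t\notin\mathfrak m_{Y,x}^3 .
\end{equation}

\emph{The singularities of $Y_0$.}
The forms $\sigma_t$ extend to a relative symplectic form on the simultaneous resolution, and hence on $Y\setminus\Sigma$. Its inverse extends, by Hartogs' theorem, to a Poisson bivector $\beta$ on $Y$ with $t$ as a Casimir function. The contraction of $\beta^n$ with $\Omega$ is a unit times $dt$. If $\beta$ had rank at most $2n-4$ at $x$, then $\beta^n$ would vanish to second order at $x$, contrary to \eqref{mult}. So $\beta$ has rank exactly $2n-2$ along $\Sigma$.

By Weinstein's splitting theorem \cite{Wei}, near a point of $\Sigma$ the manifold $Y$ is the product of a symplectic $(2n-2)$-fold and a $3$-fold, and $t$ is a function on the $3$-fold. Since $Y_0$ is canonical, this function defines a Du Val singularity. Its Milnor monodromy is a Coxeter element, and has trivial square because of the simultaneous resolution. So the type is $A_1$. Thus $\Sigma$ is a union of compact symplectic leaves, and the crepant resolution $\pi$ is the blow-up along $\Sigma$.

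The sheaf of vanishing cycles is $R^2\pi_*\Q=\Q_\Sigma$. In the long exact sequence
\[
\cdots\to H^i(Y_0,\Q)\to H^i(Z_0,\Q)\to H^{i-2}(\Sigma,\Q)\to\cdots,
\]
$\gamma$ acts by $1$ on the left term and by $-1$ on the right term. This identifies the $(-1)$-eigenspaces, and the case $i=2$ shows that $\Sigma$ is connected. Finally, $E$ is $q$-orthogonal to the invariant part $\pi^*H^2(Y_0,\Q)$, so $\gamma$ is the reflection in $E$.
\end{proof}

\begin{lem}\label{exclude}
Properties {\rm(a)--(c)} cannot hold for $K3^{[n]}$-type with $n\ge4$, nor for Kummer type with $n\ge3$.
\end{lem}

\begin{proof}
Write $q(E)=-2j$. Then $j$ is a square times the number $k$ in \eqref{roots}. We have $\chi(Z_0,H)=P(q(H)/2)$, where
\[
P(x)=\binom{x+n+1}{n}\qquad\text{or}\qquad P(x)=(n+1)\binom{x+n}{n}
\]
for $K3^{[n]}$-type and Kummer type respectively \cite{EGL,Nie}. The mean of the roots of $P$ is $-s/2$, with $s=n+3$ or $s=n+1$. For $H$ ample on $Y_0$ and $x=q(H)/2$, we get
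\begin{equation}\label{rr}
\chi(\Sigma,H)=\chi(E,\pi^*H)=P(x)-P(x-j).
\end{equation}
The coefficient of $x^{n-2}$ on the right has the sign of $s-j$. On the left it has the sign of $c_2(\Sigma)H^{2n-4}$. By Yau's theorem this number is nonnegative, and vanishes only if $\Sigma$ is an \'etale quotient of a torus. In particular $j\le s$.

\emph{The case of Kummer type.} Here $j=s$, so \eqref{rr} must be a monomial in $x$. But it is a multiple of $\prod_{i=1}^n(x+i)-\prod_{i=1}^n(x-i)$, which is not a monomial for $n\ge3$.

\emph{The case of $K3^{[n]}$-type with $k=n-1$.} Here $j=n-1$, and \eqref{rr} gives $\chi(\cO_\Sigma)=n+1\ne0$. By the Beauville--Bogomolov decomposition, the universal cover of $\Sigma$ is a product of irreducible symplectic manifolds of dimensions $2n_i$, with $\sum n_i=n-1$. A deck transformation permutes the components of the pulled-back symplectic form. Its holomorphic Lefschetz number is therefore positive, so it is the identity. Thus $\prod(n_i+1)=n+1$. This forces $(n_i)=(1,1)$ and $n=3$.

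\emph{The case of $K3^{[n]}$-type with $k=1$.} By Markman's results (\cite[Lemma 4.11]{Mar1}; see the account in \cite{Obe}), the monodromy operators that are trivial on the discriminant group act on $H^*$ through an algebraic representation of $O(H^2\otimes\C)$. So $\gamma$ has the same graded trace as the operator induced on the Hilbert scheme by a Picard--Lefschetz reflection of a K3 surface.

For a symplectic manifold $M$ of dimension $2r$ without odd cohomology, put $p_M(y)=\sum b_i(M)y^{i/2-r}$. Salamon's relation \cite{Sal} reads
\[
12\,(y\partial_y)^2p_M(1)=r\,p_M(1).
\]
By \cite{GS}, the generating series of the $p_{K3^{[r]}}$ is
\[
G=\prod_{i\ge1}(1-y^{-1}w^i)^{-1}(1-w^i)^{-22}(1-yw^i)^{-1},
\]
and that of the graded traces of the reflection is $\vartheta G$, where $\vartheta=\prod_{i\ge1}\frac{1-w^i}{1+w^i}$. By (c), $p_\Sigma$ is the coefficient of $w^n$ in $(1-\vartheta)G/2$. Put $\partial=w\partial_w$ and $G_1=G|_{y=1}$. Salamon's relation, for $\Sigma$ and for all $K3^{[r]}$, shows that $(1-\vartheta)\partial G_1$ and $(\partial-1)((1-\vartheta)G_1)$ have the same coefficient of $w^n$. Hence the coefficient of $w^n$ vanishes in
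\begin{equation}\label{series}
(1-\vartheta+\partial\vartheta)\,G_1=(B^2-B-\partial B)\cdot\vartheta^2G_1,\qquad B:=\vartheta^{-1}=\sum B_iw^i .
\end{equation}

The series $\vartheta^2G_1=\prod(1-w^i)^{-20}(1-w^{2i})^{-2}$ has positive coefficients. The overpartition series
\[
B=\prod_{i\ge1}(1-w^{2i-1})^{-2}(1-w^{2i})^{-1}=1+2w+4w^2+8w^3+14w^4+\cdots
\]
is the Hilbert series of the enveloping algebra of the positive part of affine $\mathfrak{sl}_2$, in the principal grading. This algebra is generated in degree one, so $B_iB_{r-i}\ge B_r$. The coefficient of $w^r$ in $B^2-B-\partial B$ is $\sum_{i=0}^r(B_iB_{r-i}-B_r)$. It is nonnegative for all $r$, and equals $6$ for $r=4$. So the coefficient of $w^n$ in \eqref{series} is positive for $n\ge4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(ii)}]
For $K3^{[n]}$-type we have $m=21-\rho\ge9$, so $n\ge4$ would give $n+m\ge13$. For Kummer type with $\rho=1$ we have $m=4$, so $n\ge9$ would give $n+m\ge13$. Both are impossible by Proposition \ref{nodal} and Lemma \ref{exclude}.
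\end{proof}

\begin{example}\label{ex}
The Hilbert scheme $X=\Hilb^3(\PP^3)$ is smooth of dimension $9$. Its Picard group is generated by the class $H$ induced by $\cO(1)$ and by half the Hilbert--Chow divisor $\delta$, and $K_X=-4H+\delta$. The tautological bundle $\cF=\cO(4)^{[3]}$ has determinant $4H-\delta$. As $\cO(4)$ is $3$-very ample, $\cF$ is globally generated and $\det\cF$ is ample. The zero locus $Z_\cF$ is the Hilbert cube of a quartic surface. Here $\rho=2$ and $m=19$, so the family is locally complete.
\end{example}

\begin{thebibliography}{KLSV}
\bibitem[BB]{BB} W.~Baily and A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. 84 (1966).
\bibitem[BD]{BD} A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris 301 (1985).
\bibitem[Ben]{Ben} V.~Benedetti, \emph{Manifolds of low dimension with trivial canonical bundle in Grassmannians}, Math. Z. 290 (2018).
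\bibitem[Bor]{Bor} R.~Borcherds, \emph{Automorphic forms on $O_{s+2,2}(\R)$ and infinite products}, Invent. Math. 120 (1995).
\bibitem[Bo]{Borel} A.~Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. 6 (1972).
\bibitem[BJ]{BJ} S.~Boucksom and M.~Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. 4 (2017).
\bibitem[DV]{DV} O.~Debarre and C.~Voisin, \emph{Hyper-K\"ahler fourfolds and Grassmann geometry}, J. Reine Angew. Math. 649 (2010).
\bibitem[EGL]{EGL} G.~Ellingsrud, L.~G\"ottsche and M.~Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001).
\bibitem[GS]{GS} L.~G\"ottsche and W.~Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. 296 (1993).
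\bibitem[GLR]{GLR} D.~Greb, C.~Lehn and S.~Rollenske, \emph{Lagrangian fibrations on hyperk\"ahler manifolds -- on a question of Beauville}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).
\bibitem[GH]{GH} V.~Gritsenko and K.~Hulek, \emph{Uniruledness of orthogonal modular varieties}, J. Algebraic Geom. 23 (2014).
\bibitem[GHS]{GHS} V.~Gritsenko, K.~Hulek and G.~K.~Sankaran, \emph{Moduli spaces of irreducible symplectic manifolds}, Compos. Math. 146 (2010).
\bibitem[IIM]{IIM} D.~Inoue, A.~Ito and M.~Miura, \emph{Complete intersection Calabi--Yau manifolds with respect to homogeneous vector bundles on Grassmannians}, arXiv:1607.07821.
\bibitem[KLSV]{KLSV} J.~Koll\'ar, R.~Laza, G.~Sacc\`a and C.~Voisin, \emph{Remarks on degenerations of hyper-K\"ahler manifolds}, Ann. Inst. Fourier 68 (2018).
\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
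\bibitem[K\"uc]{Kuc} O.~K\"uchle, \emph{On Fano 4-folds of index 1 and homogeneous vector bundles over Grassmannians}, Math. Z. 218 (1995).
\bibitem[Kud]{Kud} S.~Kudla, \emph{Central derivatives of Eisenstein series and height pairings}, Ann. of Math. 146 (1997).
\bibitem[KuM]{KuM} S.~Kudla and J.~Millson, \emph{The theta correspondence and harmonic forms I}, Math. Ann. 274 (1986).
\bibitem[Ma1]{Ma1} S.~Ma, \emph{On the Kodaira dimension of orthogonal modular varieties}, Invent. Math. 212 (2018).
\bibitem[Ma2]{Ma2} S.~Ma, \emph{Kodaira dimension of universal holomorphic symplectic varieties}, J. Inst. Math. Jussieu 21 (2022).
\bibitem[Mar1]{Mar1} E.~Markman, \emph{On the monodromy of moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. 17 (2008).
\bibitem[Mar2]{Mar2} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and differential geometry, Springer, 2011.
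\bibitem[Mon]{Mon} G.~Mongardi, \emph{On the monodromy of irreducible symplectic manifolds}, Algebr. Geom. 3 (2016).
\bibitem[Nam1]{Nam1} Y.~Namikawa, \emph{Deformation theory of singular symplectic $n$-folds}, Math. Ann. 319 (2001).
\bibitem[Nam2]{Nam2} Y.~Namikawa, \emph{On deformations of $\Q$-factorial symplectic varieties}, J. Reine Angew. Math. 599 (2006).
\bibitem[Nie]{Nie} M.~Nieper, \emph{Hirzebruch--Riemann--Roch formulae on irreducible symplectic K\"ahler manifolds}, J. Algebraic Geom. 12 (2003).
\bibitem[Obe]{Obe} G.~Oberdieck, \emph{Gromov--Witten theory and Noether--Lefschetz theory for holomorphic-symplectic varieties}, Forum Math. Sigma 10 (2022).
\bibitem[Ou]{Ou} W.~Ou, \emph{On generic nefness of tangent sheaves}, Math. Z. 304 (2023).
\bibitem[Sal]{Sal} S.~Salamon, \emph{On the cohomology of K\"ahler and hyper-K\"ahler manifolds}, Topology 35 (1996).
\bibitem[Sch]{Sch} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).
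\bibitem[Wei]{Wei} A.~Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. 18 (1983).
\end{thebibliography}
\end{document}
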